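\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\Sn{\mathbb S^{n-1}}
\def\pa{\partial}
\def\diam{{\rm diam}(X)}
\def\cN{\mathcal N}
\def\cO{\mathcal O}

\begin{document}
\title{A short proof of stability in time-dependent\\ angularly averaged inverse transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the uniqueness and stability theorems of Bal and Jollivet for the time-dependent transport equation with angularly averaged boundary measurements. The hypotheses, norms and exponents are unchanged. All orders of scattering are estimated together, in every dimension, from two properties of the time delay of a broken path: it is a sum of nonnegative contributions of the legs, and it is a convex function of the legs.
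\end{abstract}

\section{Introduction}

Optical tomography and remote sensing seek the optical properties of a domain $X\subset\R^n$ from the particles that cross it. In the linear transport model, the unknowns are an absorption coefficient $\sigma$ and a scattering coefficient $k(x,v',v)$, the rate at which particles at $x$ turn from direction $v'$ to direction $v$.

We consider sources and detectors that are resolved in time and position but have fixed angular profiles. Bal and Jollivet \cite{BJ} showed that such data stably determine the attenuation along the chords of $X$ and, when $k$ vanishes near $\pa X$, a weighted X-ray transform of $k$. This is their main theorem \cite[Theorem 4.2]{BJ}. They deduced uniqueness and H\"older stability for $\sigma(x)$ and for the spatial factor of $k$, and they gave a companion theorem for $k$ that does not vanish near $\pa X$. We give a simpler proof of all these results.

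Other types of measurements have been studied. For angularly resolved data, uniqueness is due to Choulli and Stefanov \cite{CS96,CS99}, and stability estimates can be found in \cite{BJ08,BJ10}. Resolved sources with averaging detectors are treated in \cite{L}. For stationary data with isotropic sources and averaging detectors, the recovery of $k$ is severely ill-posed \cite{BLM,B26}. Apart from \cite{BJ}, the works closest to ours are \cite{BJLM,BM}, where the same weighted transform is extracted from time-harmonic data by stationary phase, for smoother coefficients. The subject is surveyed in \cite{B09}.

Section \ref{sec:forward} fixes the forward model. Section \ref{sec:kernel} writes the kernel of the measurements as an integral over broken paths and states its bounds and asymptotics (Theorems \ref{thm:bounds} and \ref{thm:asym}). Section \ref{sec:results} states the results of Bal and Jollivet (Theorems \ref{thm:general}--\ref{thm:coeff}), the main one being Theorem \ref{thm:main}. The asymptotics are proved in section \ref{sec:pasym}, the stability results in section \ref{sec:pstab}, and the bounds in section \ref{sec:pbounds}, which does not depend on the two sections before it.

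The difficulty is to show that multiple scattering is smaller than single scattering just after the ballistic arrival time. In \cite[sections 7--10]{BJ}, the kernels are computed and the resulting singular integrals are estimated through five lemmas. That analysis distinguishes $n=2$, $n=3$ and $n\ge4$, as well as one, two and more collisions. We never compute the scattering kernels. We count the paths with delay less than $\ep$. Every leg of such a path lies in one thin paraboloid, so the count is at most a product of one-dimensional integrals. Convexity of the delay then turns the count into a pointwise bound.

We keep the overall strategy of \cite{CS96,BJ}, which is to separate the ballistic, single scattering and multiple scattering parts. From \cite{BJ} we also take the lower bounds on the end legs and on the longest leg, the summation over collisions by volumes of simplices, a logarithmic substitution for $n=3$, and the passage from X-ray transforms to coefficients. The delay identity \eqref{eq:delay} is familiar from small-angle scattering, and comparing a convex set with its dilates is a standard device. Our contribution is to use these two facts in place of the kernel computations. No result of \cite{BJ} is assumed. We quote only the classical solution of the forward problem and, for Theorem \ref{thm:coeff} alone, known facts on X-ray transforms, as \cite{BJ} also does.

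\section{The forward problem}\label{sec:forward}

Let $X\subset\R^n$, $n\ge2$, be bounded, open and convex, with $C^1$ boundary, outer normal $\nu$ and surface measure $\mu$. Put $\Gamma_\pm=\{(x,v)\in\pa X\times\Sn:\pm\nu(x)\cdot v>0\}$ and $d\xi=|\nu\cdot v|\,dv\,d\mu$. Let $\tau_\pm(y,v)$ be the distance from $y$ to $\pa X$ in the direction $\pm v$, and write $\hat z=z/|z|$. Fix $\eta>0$ and $T>\max(\eta,\diam)$.

For bounded nonnegative Borel functions $\sigma$ and $k$, consider
\begin{equation}\label{eq:transport}
\pa_tu+v\cdot\nabla_yu+\sigma(y,v)u=\int_{\Sn}k(y,v',v)u(t,y,v')\,dv'
\quad\text{in }(0,T)\times X\times\Sn,
\end{equation}
with $u=0$ at $t=0$ and $u=f$ on $\Gamma_-$. Here $f\in L^1((0,\eta)\times\Gamma_-,dt\,d\xi)$ is extended by zero in time. We extend $\sigma$ by zero outside $X$ and denote the attenuation from $y'$ to $y$ by
\[
E(y,y')=\exp\Big(-\int_0^{|y-y'|}\sigma(y'+rv,v)\,dr\Big),\qquad v=\widehat{y-y'}.
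\]
It is classical that the solution is the collision series $u=\sum_{m\ge0}u_m$, where, with $\tau_-=\tau_-(y,v)$,
\begin{equation}\label{eq:series}
\begin{aligned}
u_0(t,y,v)&=E(y,y-\tau_-v)\,f(t-\tau_-,y-\tau_-v,v),\\
u_m(t,y,v)&=\int_0^{\tau_-}\!\!\int_{\Sn}E(y,y-rv)\,k(y-rv,v',v)\,u_{m-1}(t-r,y-rv,v')\,dv'dr.
\end{aligned}
\end{equation}
The same series converges in $L^1((0,T)\times\Gamma_+,dt\,d\xi)$ to the outgoing trace of $u$; see \cite[Chapter XXI]{DL} and \cite{CS96}.

\section{The averaged albedo operator and its kernel}\label{sec:kernel}

\subsection{The measurements}

The angular profiles of the sources and detectors are bounded continuous functions $S$ on $\Gamma_-$ and $W$ on $\Gamma_+$. Put $s=S\,|\nu\cdot v|$ on $\Gamma_-$ and $w=W\,|\nu\cdot v|$ on $\Gamma_+$. Extended by zero, $s$ and $w$ are continuous on $\pa X\times\Sn$. The averaged albedo operator $A=A_{S,W}$ is
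\[
A\phi(t,x)=\int_{\Sn}u(t,x,v)\,w(x,v)\,dv,\qquad (t,x)\in(0,T)\times\pa X,
\]
where $u$ solves \eqref{eq:transport} with $f(t,x,v)=S(x,v)\phi(t,x)$. We write $\|\cdot\|_{\eta,T}$ for the operator norm from $L^1((0,\eta)\times\pa X)$ to $L^1((0,T)\times\pa X)$.

For a source point $x'\in\pa X$ and a detector point $x\in\pa X\setminus\{x'\}$, we always write
\[
t_0=|x-x'|,\qquad v_0=\widehat{x-x'},\qquad b=s(x',v_0)\,w(x,v_0),\qquad E=E(x,x').
\]
We also put $\alpha=\frac{n-1}2$ and let $\kappa$ be the volume of the unit ball of $\R^{n-1}$.

\subsection{The kernel as an integral over broken paths}

A path from $y_0=x'$ to $y_{m+1}=x$ with collision points $y_1,\dots,y_m\in X$ has legs $z_j=y_{j+1}-y_j$, length $L=\sum_{j=0}^m|z_j|$, and amplitude
\[
F_m=s(x',\hat z_0)\,w(x,\hat z_m)\prod_{j=0}^mE(y_{j+1},y_j)\prod_{j=1}^mk(y_j,\hat z_{j-1},\hat z_j).
\]
Thus $|F_m|\le\|S\|_\infty\|W\|_\infty\|k\|_\infty^m$. We define measures $\gamma_m(\cdot,x,x')$ on the time axis as follows: $\gamma_0$ is the point mass $bEt_0^{1-n}$ at $t_0$, and
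\begin{equation}\label{eq:gamma}
\gamma_m(I,x,x')=\int_{X^m\cap\{L\in I\}}F_m\prod_{j=0}^m|z_j|^{1-n}\,dy_1\cdots dy_m,\qquad m\ge1.
\end{equation}

\begin{proposition}\label{prop:kernel}
The sum $\sum_{m\ge0}\int_{\pa X}|\gamma_m|((0,T),x,x')\,d\mu(x)$ is bounded uniformly in $x'$, and
\begin{equation}\label{eq:A}
A\phi(t,x)=\sum_{m\ge0}\int_{\pa X}\int_\R\phi(t-\tau,x')\,\gamma_m(d\tau,x,x')\,d\mu(x').
\end{equation}
\end{proposition}

\begin{proof}
The direction $v=\pm\widehat{x-y}$ between a fixed $y\in\bar X$ and a variable $x\in\pa X$ satisfies the solid angle formula
\begin{equation}\label{eq:solid}
dv=|\nu(x)\cdot v|\,|x-y|^{1-n}d\mu(x).
\end{equation}
Polar coordinates give
\begin{equation}\label{eq:simplex}
\int_{|\zeta_1|+\dots+|\zeta_m|<T}\ \prod_{j=1}^m|\zeta_j|^{1-n}\,d\zeta=\frac{(|\Sn|T)^m}{m!}.
\end{equation}
Integrating in $x$ by \eqref{eq:solid}, and then in $z_0,\dots,z_{m-1}$ by \eqref{eq:simplex}, we bound the $m$th term of the first sum by $\|S\|_\infty\|W\|_\infty|\Sn|(\|k\|_\infty|\Sn|T)^m/m!$. This proves the first claim and justifies the use of Fubini's theorem below.

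Now expand $\int u_m(t,x,v)w(x,v)\,dv$ by \eqref{eq:series}. Each of the $m$ pairs $(r,v)$ is a system of polar coordinates $y_j=y_{j+1}-rv$, so that $dr\,dv=|z_j|^{1-n}dy_j$ for $j=m,\dots,1$. The remaining direction $\hat z_0$ is exchanged for the entry point $x'$ by \eqref{eq:solid}. The result is the $m$th term of \eqref{eq:A}.
\end{proof}

\subsection{Bounds on the kernels}

For $\tau>t_0$ let $\ep=\tau-t_0$ be the delay, and put
\begin{equation}\label{eq:omega}
\omega=\int_0^\tau\min(1,\ep/r)^\alpha\,dr\le
\begin{cases}
2\sqrt{\ep\tau},&n=2,\\
\ep\,(1+\ln(\tau/\ep)),&n=3,\\
3\ep,&n\ge4.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:bounds}
For $m\ge1$ and $x\ne x'$, the measure $\gamma_m$ has a density $\gamma_m(\tau,x,x')$, which vanishes for $\tau<t_0$. For a.e.\ $\tau\in(t_0,T)$,
\begin{equation}\label{eq:bounds}
|\gamma_1|\le C\Lambda,\qquad\sum_{m\ge2}|\gamma_m|\le C\Lambda\,\omega,
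\end{equation}
where $\Lambda=\tau^{1-n}\omega/\ep$ and $C$ does not depend on $(\tau,x,x')$. If $k$ vanishes at distance less than $\delta$ from $\pa X$ for some $\delta>0$, then \eqref{eq:bounds} also holds with $\Lambda=\ep^{\alpha-1}$.
\end{theorem}

The proof is in section \ref{sec:pbounds}. In view of \eqref{eq:omega}, the theorem contains all the estimates of \cite[Theorems 3.2 and 3.3]{BJ} for convex $X$. We put $\Gamma_j=\sum_{m\ge j}\gamma_m$ for $j=1,2$. Thus $\Gamma_1$ is the absolutely continuous part of the kernel of $A$.

\subsection{Asymptotics at the ballistic arrival time}

We work under one of the two hypotheses of \cite{BJ}.
\begin{itemize}
\item[(H1)] $\sigma$ is continuous on $X\times\Sn$ and $k$ is continuous on $\bar X\times\Sn\times\Sn$. In this case we put $Y=Z=X$.
\item[(H2)] There are convex open sets $Z\subseteq Y\subseteq X$ with $C^1$ boundaries and $\delta={\rm dist}(Z,\pa X)>0$, such that $\sigma$ is continuous on $Y\times\Sn$, $k$ is continuous on $Z\times\Sn\times\Sn$, and each vanishes elsewhere.
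\end{itemize}
Let $\cO$ be the open set of pairs $(x,x')\in\pa X\times\pa X$ whose chord meets $Z$. Under (H2), or when $n=2$, define the weighted X-ray transform
\[
Rk(x,x')=\int_0^{t_0}\frac{k(x'+rv_0,v_0,v_0)}{(r(t_0-r))^\alpha}\,dr,
\]
which is denoted by $P_{\vartheta_0}k_{v_0}$ in \cite{BJ}. To the hypothesis in force we attach a weight $\beta(\tau,x,x')$ and a coefficient $Bk(x,x')$:
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|l|l}
&\beta&Bk\\ \hline
\text{(H2)}&(\tau-t_0)^{\frac{3-n}2}&\alpha\kappa\,(2/t_0)^\alpha\,b\,Rk\\
\text{(H1)},\ n=2&\sqrt{\tau^2-t_0^2}&2b\,Rk\\
\text{(H1)},\ n=3&\tau t_0\big/\ln\frac{\tau+t_0}{\tau-t_0}&2\pi b\,\big(k(x',v_0,v_0)+k(x,v_0,v_0)\big)\\
\text{(H1)},\ n\ge4&\tau t_0^{n-2}&Jk
\end{array}
\]
where
\[
Jk=\int_{\Sn}\frac{s(x',v)\,k(x',v,v_0)\,w(x,v_0)+s(x',v_0)\,k(x,v_0,v)\,w(x,v)}{1-v\cdot v_0}\,dv.
\]
Under (H2) we take $\Lambda=\ep^{\alpha-1}$, so that $\beta\Lambda=1$. Under (H1), \eqref{eq:omega} gives $\beta\Lambda\le3$; for $n=3$ this is the inequality $\theta(1-\ln(1-\theta))\le3\ln\frac{1+\theta}{1-\theta}$ with $\theta=t_0/\tau$. Since $\omega\le T$, Theorem \ref{thm:bounds} yields in all cases
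\begin{equation}\label{eq:beta}
\beta\,|\Gamma_1|\le C,\qquad\beta\,|\Gamma_2|\le C\omega.
\end{equation}

\begin{theorem}\label{thm:asym}
Assume {\rm(H1)} or {\rm(H2)}. Then $E\,Bk$ is continuous on $\cO$, and for every $(x,x')\in\cO$,
\begin{equation}\label{eq:asym}
\int_{t_0}^{t_0+\ep}\Gamma_1(\tau,x,x')\,d\tau=\big(E\,Bk+o(1)\big)\int_{t_0}^{t_0+\ep}\frac{d\tau}{\beta}\qquad\text{as }\ep\to0^+.
\end{equation}
\end{theorem}

The proof is in section \ref{sec:pasym}. This is a time-integrated form of \cite[Theorems 3.4 and 3.5]{BJ}. The pointwise limits given there are not needed for stability.

\section{Uniqueness and stability results}\label{sec:results}

Let $(\sigma,k)$ and $(\tilde\sigma,\tilde k)$ both satisfy (H1), or both satisfy (H2) with the same $Y$ and $Z$. A tilde marks the objects attached to the second pair. As in \cite{BJ}, errors in the data are measured by $\|A-\tilde A\|_{\eta,T}$ and by
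\[
\cN=\|\beta\,(\Gamma_1-\tilde\Gamma_1)\|_{L^\infty((0,T)\times\pa X\times\pa X)},
\]
where the product is zero for $\tau\le t_0$. By \eqref{eq:beta}, $\cN$ is finite. The three theorems below are proved in section \ref{sec:pstab}.

\subsection{Stability along chords}

\begin{theorem}\label{thm:general}
Assume {\rm(H1)} or {\rm(H2)}. Then
\begin{align}
\int_{\pa X}|b|\,\frac{|E-\tilde E|}{t_0^{n-1}}\,d\mu(x)&\le\|A-\tilde A\|_{\eta,T}&&\text{for every }x'\in\pa X,\label{eq:ballistic}\\
|E\,Bk-\tilde E\,B\tilde k|&\le\cN&&\text{for every }(x,x')\in\cO.\label{eq:single}
\end{align}
\end{theorem}

Under (H1) this is \cite[Theorem 4.1]{BJ}; see Remark \ref{rem}. Under (H2) it leads to the main theorem.

\begin{theorem}[{\cite[Theorem 4.2]{BJ}}]\label{thm:main}
Assume {\rm(H2)}, $\inf S>0$ and $\inf W>0$. For every $x'\in\pa X$,
\begin{equation}\label{eq:main1}
\int_{\nu(x')\cdot v<0}|E-\tilde E|\big(x'+\tau_+(x',v)v,x'\big)\,|\nu(x')\cdot v|\,dv\le C_1\|A-\tilde A\|_{\eta,T},
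\end{equation}
and for every $x,x'\in\pa X$ whose chord meets $Z$,
\begin{equation}\label{eq:main2}
|E\,Rk-\tilde E\,R\tilde k|(x,x')\le C_2\big\|(\tau-|z-z'|)^{\frac{3-n}2}(\Gamma_1-\tilde\Gamma_1)(\tau,z,z')\big\|_{L^\infty}.
\end{equation}
One may take $C_1=(\inf S\,\inf W)^{-1}$ and $C_2=C_1\diam^{\alpha+2}/(2^\alpha\alpha\kappa\delta^2)$.
\end{theorem}

\subsection{Recovery of the coefficients in balls and analytic domains}

Functions on $X$ are extended by zero, and $\|\cdot\|_q$ is the norm of $H^q(\R^n)$. The norm $\|\cdot\|_{-1/2}$ dominates the norms of $H^{-1/2}(X)$, $H^{-1/2}(Y)$ and $H^{-1/2}(Z)$ used in \cite{BJ}. Put
\[
\Delta=\|\tilde k\|_\infty\|A-\tilde A\|_{\eta,T}+\cN.
\]

\begin{theorem}[{\cite[Theorems 4.4 and 4.5]{BJ}}]\label{thm:coeff}
Assume {\rm(H1)} or {\rm(H2)}, $\inf S>0$ and $\inf W>0$. Let $\sigma$ and $\tilde\sigma$ be independent of $v$ and bounded by $M$. Then
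\begin{equation}\label{eq:sigma}
\|\sigma-\tilde\sigma\|_{-1/2}\le C\|\sigma-\tilde\sigma\|_\infty^{1/2}\|A-\tilde A\|_{\eta,T}^{1/2},
\end{equation}
with $C=C(S,W,X,M)$. Suppose in addition that $k=k_0(y)g$ and $\tilde k=\tilde k_0(y)g$. Then the following estimates hold with $C=C(S,W,X,Z,M,g)$.

{\rm(i)} Let $X$ be the unit ball, let $g=g(v',v)$ be continuous with $g(v,v)>0$, and put $\varrho(y)=(1-|y|^2)^{-\alpha}$. Then
\[
\|\varrho\,(k_0-\tilde k_0)\|_{-1/2}\le
\begin{cases}
C\|k-\tilde k\|_\infty^{1/2}\Delta^{1/2}&\text{under {\rm(H2)}},\\
C\|k-\tilde k\|_\infty^{3/4}\Delta^{1/4}&\text{under {\rm(H1)}, if }n=2.
\end{cases}
\]

{\rm(ii)} Let $\pa X$ be real analytic, and let $g$ be positive and real analytic on $X\times\Sn\times\Sn$. Under {\rm(H2)},
\[
\|k_0-\tilde k_0\|_{-1/2}\le C\|k-\tilde k\|_\infty^{1/2}\Delta^{1/2}.
\]
In each of these cases, $A=\tilde A$ implies $\sigma=\tilde\sigma$ and $k=\tilde k$.
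\end{theorem}

\begin{remark}\label{rem}
(a) If $f=\sigma-\tilde\sigma$ or $f=k_0-\tilde k_0$ is bounded a priori in $H^q(Y)$ or $H^q(Z)$, with $q>n/2$, then interpolation gives $\|f\|_{H^p}\le C\|f\|_{H^{-1/2}}^{(q-p)/(q+1/2)}$ for $-\frac12\le p\le q$. With the Sobolev embedding, this turns Theorem \ref{thm:coeff} into \cite[Corollary 4.6]{BJ}.

(b) Under (H2), and under (H1) with $n=3$, our coefficient $Bk$ is $2^{n-2}$ times the one printed in \cite{BJ}. This only improves the stability constants. Our value under (H2) agrees with the time-harmonic formula of \cite{BJLM,BM}. In the estimate for $n\ge4$ of \cite[Theorem 4.1]{BJ}, the first factor is to be read inside the absolute value, multiplying the first integral, as it does in \cite[Theorem 3.4]{BJ}.
\end{remark}

\section{Proof of Theorem \ref{thm:asym}}\label{sec:pasym}

A line that meets a convex open set meets its boundary in at most two points. By dominated convergence, $E(y,y')$ is therefore continuous at every pair of distinct points lying on a line that meets $Y$. Likewise, after the substitution $r=\theta t_0$, $Rk$ is continuous on $\cO$. For $n\ge4$, the function $(1-v\cdot v_0)^{-1}=2|v-v_0|^{-2}$ depends continuously on $v_0$ in $L^1(\Sn)$, so $Jk$ is continuous. This proves the first assertion.

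Fix $(x,x')\in\cO$. Since $\omega\to0$ as $\tau\to t_0$, \eqref{eq:beta} allows us to replace $\Gamma_1$ by $\gamma_1$ in \eqref{eq:asym}. Write the collision point as $y=x'+rv$. Then $|x-y|^2=(t_0-r)^2+rt_0|v-v_0|^2$, so the condition $r+|x-y|<t_0+\ep$ says that $v$ lies in the cap
\[
\mathcal C_\ep(r)=\Big\{v\in\Sn:\ |v-v_0|^2<\frac{\ep\,(2t_0-2r+\ep)}{rt_0}\Big\}.
\]
Let $G(y)=F_1(y)|x-y|^{1-n}$ in $X$ and $G=0$ elsewhere. By \eqref{eq:gamma},
\begin{equation}\label{eq:polar}
\int_{t_0}^{t_0+\ep}\gamma_1\,d\tau=\int_0^\infty h_\ep(r)\,dr,\qquad h_\ep(r)=\int_{\mathcal C_\ep(r)}G(x'+rv)\,dv.
\end{equation}
A cap $\{|v-v_0|<\rho\}$ has area at most $C\min(1,\rho)^{n-1}$, and its area is equivalent to $\kappa\rho^{n-1}$ as $\rho\to0$. Hence, if $G$ is bounded and $\ep$ is small,
\begin{equation}\label{eq:dom}
|h_\ep(r)|\le C\min(1,\ep/r)^\alpha,\qquad h_\ep(r)=0\ \text{ for }r>T.
\end{equation}
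If $0<r<t_0$ and $x'+rv_0\notin\pa Z$, then $G$ is continuous at $x'+rv_0$, where it equals $bE\,k(x'+rv_0,v_0,v_0)(t_0-r)^{-2\alpha}$. For these $r$,
\begin{equation}\label{eq:limit}
\lim_{\ep\to0}\ep^{-\alpha}h_\ep(r)=\kappa\Big(\frac2{t_0}\Big)^\alpha bE\ \frac{k(x'+rv_0,v_0,v_0)}{(r(t_0-r))^\alpha}.
\end{equation}

\paragraph{Hypothesis (H2).}
Here $G$ vanishes within distance $\delta$ of $x$ and of $x'$. So $G$ is bounded, and for $\ep<\delta$ the function $h_\ep$ is supported in $[\delta,t_0]$. By \eqref{eq:dom}, \eqref{eq:limit} and dominated convergence,
\[
\ep^{-\alpha}\int_0^\infty h_\ep\,dr\to\kappa(2/t_0)^\alpha\,bE\,Rk.
\]
Since $\int_{t_0}^{t_0+\ep}\beta^{-1}d\tau=\ep^\alpha/\alpha$, this is \eqref{eq:asym}. Theorem \ref{thm:main} uses only this case.

\paragraph{Hypothesis (H1).}
Split $X$ by the perpendicular bisector of $x$ and $x'$. We compute the contribution of the half nearer to $x'$, and accordingly set $G=0$ on the other half. Then $G$ is bounded, \eqref{eq:dom} holds, and \eqref{eq:limit} holds for $r<t_0/2$, while $h_\ep(r)=0$ for $r>(t_0+\ep)/2$. We apply dominated convergence on the scale that carries the integral of the bound \eqref{eq:dom}.

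If $n=2$, then $\ep^{-1/2}|h_\ep(r)|\le Cr^{-1/2}$. Hence $\ep^{-1/2}\int h_\ep\,dr$ tends to the integral of \eqref{eq:limit} over $(0,t_0/2)$.

If $n=3$, the ranges $r<\ep$ and $r>1$ contribute $O(\ep)$. In between put $r=\ep^\theta$, so that
\[
\int_\ep^1h_\ep(r)\,dr=\ep\ln(1/\ep)\int_0^1\frac r\ep\,h_\ep(r)\,d\theta.
\]
The last integrand is bounded. For fixed $\theta\in(0,1)$, both $r$ and $\ep/r$ tend to $0$. The cap therefore shrinks to $v_0$, with area equivalent to $2\pi\ep/r$, and the points $x'+rv$ tend to $x'$ from inside $X$. So the integrand, and with it the integral in $\theta$, tends to $2\pi t_0^{-2}bE\,k(x',v_0,v_0)$.

If $n\ge4$, put $r=\ep\rho$. The bound $C\min(1,1/\rho)^\alpha$ is integrable on $(0,\infty)$. The cap tends to $\{v:\rho(1-v\cdot v_0)<1\}$, and for every $v$,
\[
G(x'+\ep\rho v)\to t_0^{1-n}E\,s(x',v)\,k(x',v,v_0)\,w(x,v_0),
\]
both sides being zero when $\nu(x')\cdot v\ge0$. Integration in $\rho$ produces the factor $(1-v\cdot v_0)^{-1}$. Thus $\ep^{-1}\int h_\ep\,dr$ tends to $t_0^{1-n}E$ times the first term of $Jk$.

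The half nearer to $x$ is treated in the same way in the coordinates $y=x-rv$, and supplies the other half of $Bk$. Finally, $\int_{t_0}^{t_0+\ep}\beta^{-1}d\tau$ is equivalent to $\sqrt{2\ep/t_0}$, to $t_0^{-2}\ep\ln(1/\ep)$ and to $t_0^{1-n}\ep$ in the three cases. This gives \eqref{eq:asym}.\qed

\section{Proof of Theorems \ref{thm:general}, \ref{thm:main} and \ref{thm:coeff}}\label{sec:pstab}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For $(t',x')\in(0,\eta)\times\pa X$, consider the measure
\[
K_{t',x'}=\sum_{m\ge0}(\gamma_m-\tilde\gamma_m)(t-t',x,x')\,dt\,d\mu(x)\quad\text{on }(0,T)\times\pa X.
\]
By Proposition \ref{prop:kernel}, it is finite, and for $\psi\in C_0((0,T)\times\pa X)$ the function $(A-\tilde A)^*\psi$ equals $\int\psi\,dK_{t',x'}$ for a.e.\ $(t',x')$. Let $\psi$ run through a countable dense subset of the unit ball of $C_0$. We find that the total variation of $K_{t',x'}$ is at most $\|A-\tilde A\|_{\eta,T}$ for a.e.\ $(t',x')$.

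If $t'<T-\diam$, the surface $\{t=t'+|x-x'|\}$ lies in $(0,T)\times\pa X$. It carries the term $m=0$ and is a null set for the other terms. The variation of $K_{t',x'}$ on this surface is therefore the left side of \eqref{eq:ballistic}. This proves \eqref{eq:ballistic} for a.e.\ $x'$, hence for a dense set of $x'$. The function $|E-\tilde E|$ is continuous on the open set of pairs whose chord meets $Y$ and is zero elsewhere, so it is lower semicontinuous. Fatou's lemma now gives \eqref{eq:ballistic} for every $x'$.

For a.e.\ $(x,x')\in\cO$, we have $|\Gamma_1-\tilde\Gamma_1|\le\cN/\beta$ for a.e.\ $\tau\in(t_0,T)$. Integrating over $(t_0,t_0+\ep)$ and applying \eqref{eq:asym} to both pairs of coefficients, we obtain \eqref{eq:single} for these $(x,x')$. Continuity extends it to all of $\cO$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Estimate \eqref{eq:main1} follows from \eqref{eq:ballistic} by the change of variables \eqref{eq:solid}. Note that this step is also valid under (H1).

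Suppose that the chord from $x'$ to $x$ contains $y\in Z$. The ball of radius $\delta$ about $y$ lies in the convex set $X$, so $\nu(x)\cdot(x-y)\ge\delta$ and $\nu(x')\cdot(x'-y)\ge\delta$. Hence $b\ge C_1^{-1}(\delta/\diam)^2$. Dividing \eqref{eq:single} by $\alpha\kappa(2/t_0)^\alpha b$ gives \eqref{eq:main2}.
\end{proof}

For the last theorem we identify $(x',v_0)\in\Gamma_-$ with the corresponding chord. Then $d\xi$ is the usual measure on oriented lines, and all $L^p$ norms of functions of the chord refer to it. Let
\[
P_\vartheta f=\int_0^{t_0}\vartheta(x'+rv_0,v_0)f(x'+rv_0)\,dr,
\]
and let $P$ be the transform with weight $1$. We use two known facts.

First, for $f\in L^1(X)$ the Fourier slice theorem \cite[Chapter II]{N} gives $\|Pf\|_{L^2}^2=C_n\int|\mathcal Ff(\zeta)|^2|\zeta|^{-1}d\zeta$. Hence
\begin{equation}\label{eq:xray}
\|f\|_{-1/2}\le C\|Pf\|_{L^2}.
\end{equation}

Second, let $\pa X$ be analytic and let $\vartheta$ be positive and analytic on $X\times\Sn$. Then $P_\vartheta$ is injective on distributions with compact support in $X$, and $P_\vartheta^*P_\vartheta$ is a classical elliptic pseudodifferential operator of order $-1$ in $X$. These are Theorem 1 and Proposition 2 of \cite{FSU} (arXiv numbering), applied to straight lines in slightly contracted copies of $\bar X$. Under (H2) they imply
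\begin{equation}\label{eq:wxray}
\|f\|_{-1/2}\le C\|P_\vartheta f\|_{L^2}\qquad\text{for }f\in L^2\text{ supported in }\bar Z,
\end{equation}
by the following standard argument. The operator $P_\vartheta^*P_\vartheta$ is nonnegative and elliptic, so G{\aa}rding's inequality gives $\|f\|_{-1/2}\le C(\|P_\vartheta f\|_{L^2}+\|f\|_{-1})$. If \eqref{eq:wxray} failed, there would be $f_j$ with $\|f_j\|_{-1/2}=1$ and $\|P_\vartheta f_j\|_{L^2}\to0$. By Rellich's theorem, a subsequence would converge in $H^{-1}$ to some $f$ supported in $\bar Z$. Then $\|f\|_{-1}\ge1/C$ and $P_\vartheta f=0$, which contradicts injectivity.

\begin{proof}[Proof of Theorem \ref{thm:coeff}]
We follow \cite[section 6]{BJ}. Since $E=e^{-P\sigma}$ and $\tilde E=e^{-P\tilde\sigma}$ are at least $e^{-M\diam}$, integration of \eqref{eq:main1} over $x'$ gives
\[
\|P(\sigma-\tilde\sigma)\|_{L^1}\le C\|E-\tilde E\|_{L^1}\le C\|A-\tilde A\|_{\eta,T}.
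\]
Now \eqref{eq:sigma} follows from \eqref{eq:xray} and $\|\cdot\|_{L^2}^2\le\|\cdot\|_{L^\infty}\|\cdot\|_{L^1}$.

Under (H2), or when $n=2$, the transform $R$ is bounded for the supremum norms. Put $U=R(k-\tilde k)$. From $EU=(E\,Rk-\tilde E\,R\tilde k)-(E-\tilde E)R\tilde k$ we get
\begin{equation}\label{eq:U}
|U|\le C\big(|E\,Rk-\tilde E\,R\tilde k|+\|\tilde k\|_\infty|E-\tilde E|\big).
\end{equation}
Under (H2), $U$ vanishes outside $\cO$, and Theorem \ref{thm:main} gives $\|U\|_{L^1}\le C\Delta$. Hence
\begin{equation}\label{eq:U2}
\|U\|_{L^2}^2\le C\|k-\tilde k\|_\infty\Delta.
\end{equation}
For the disc under (H1), put $c=|\nu(x')\cdot v_0|=\nu(x)\cdot v_0$. Then $b\ge c^2/C_1$, so \eqref{eq:U}, \eqref{eq:single} and \eqref{eq:main1} give $\int c^2|U|\,dv\,d\mu\le C\Delta$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:U3}
\|U\|_{L^2}^2\le\|U\|_\infty^{3/2}\int_{\Gamma_-}c\,|U|^{1/2}\,dv\,d\mu\le C\|k-\tilde k\|_\infty^{3/2}\Delta^{1/2}.
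\end{equation}

In the unit ball, $r(t_0-r)=1-|x'+rv_0|^2$, so $U=g(v_0,v_0)P(\varrho(k_0-\tilde k_0))$. The function $\varrho(k_0-\tilde k_0)$ is integrable in both cases of (i), and (i) follows from \eqref{eq:xray}, \eqref{eq:U2} and \eqref{eq:U3}.

In case (ii), $U=P_\vartheta(k_0-\tilde k_0)$ with $\vartheta(y,v)=(\tau_-\tau_+)^{-\alpha}g(y,v,v)$. Lines through $X$ cross $\pa X$ transversally, so $\tau_\pm$ and $\vartheta$ are analytic on $X\times\Sn$ by the implicit function theorem. Thus (ii) follows from \eqref{eq:wxray} and \eqref{eq:U2}.

Finally, if $A=\tilde A$, then $K_{t',x'}=0$ for a.e.\ $(t',x')$. Taking absolutely continuous parts, with $t'$ arbitrarily small, we get $\cN=0$. Hence $\Delta=0$, and uniqueness follows.
\end{proof}

\section{Proof of Theorem \ref{thm:bounds}}\label{sec:pbounds}

Fix $x\ne x'$ and $m\ge1$, and let the collision points range over all of $\R^n$. The constants $C$ below do not depend on $m$, $\tau$, $x$ or $x'$.

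The $m+1$ legs add up to $x-x'=t_0v_0$. Any $m$ of them, which we call $\zeta=(\zeta_1,\dots,\zeta_m)$, can replace $(y_1,\dots,y_m)$ as coordinates, with Jacobian $1$. Whichever leg is left out, the delay $L-t_0$ is the same function
\[
D(\zeta)=|\zeta_1|+\dots+|\zeta_m|+|t_0v_0-\zeta_1-\dots-\zeta_m|-t_0\ \ge0.
\]
For $p\in\{0,n-1\}$, define a measure on $(\R^n)^m$ and its distribution function by
\[
d\mathfrak m_p=|\zeta_1|^{-p}\prod_{j=2}^m|\zeta_j|^{1-n}\,d\zeta,\qquad V_p(\ep)=\mathfrak m_p\{D<\ep\}.
\]

\paragraph{Step 1: the delay is a sum over the legs.}
Since $\sum_jz_j\cdot v_0=t_0$,
\begin{equation}\label{eq:delay}
L-t_0=\sum_{j=0}^m\big(|z_j|-z_j\cdot v_0\big)=\frac12\sum_{j=0}^m|z_j|\,|\hat z_j-v_0|^2.
\end{equation}
Let $\tau=t_0+\ep<T$. If $D<\ep$, then every leg lies in the truncated paraboloid
\[
\Pi=\{rv:\ 0\le r<\tau,\ v\in\Sn,\ r|v-v_0|^2<2\ep\}.
\]
At radius $r$, the directions $v$ form a cap of area at most $C\min(1,\ep/r)^\alpha$. So the integrals $a_p=\int_\Pi|z|^{-p}dz$ satisfy
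\begin{equation}\label{eq:ap}
a_0\le C\ep^\alpha,\qquad a_{n-1}\le C\omega.
\end{equation}
Integrate $\zeta_1$ and, if $m\ge2$, $\zeta_2$ over $\Pi$, and use \eqref{eq:simplex} for the remaining legs. This gives
\begin{equation}\label{eq:V}
V_p(\ep)\le a_pc_m,\qquad c_1=1,\quad c_m=a_{n-1}\frac{(|\Sn|T)^{m-2}}{(m-2)!}\ \ (m\ge2).
\end{equation}

\paragraph{Step 2: the delay is convex.}
The function $D$ is convex and $D(0)=0$. For $\lambda\ge1$ we thus have $D(\zeta/\lambda)\le D(\zeta)/\lambda$, so that $\{D<\lambda\ep\}\subseteq\lambda\{D<\ep\}$. The measure $\mathfrak m_p$ is homogeneous of degree $n-p+m-1\le m+n$. Therefore
\[
V_p(\ep)\le V_p(\lambda\ep)\le\lambda^{m+n}V_p(\ep).
\]
So $V_p$ is locally Lipschitz on $(0,\infty)$, and $V_p(0^+)=0$ by \eqref{eq:ap} and \eqref{eq:V}. The image of $\mathfrak m_p$ under $D$ thus has the density $V_p'$. Letting $\lambda\to1$, we obtain
\begin{equation}\label{eq:Vprime}
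V_p'(\ep)\le(m+n)\,V_p(\ep)/\ep\qquad\text{for a.e.\ }\ep>0.
\end{equation}

\paragraph{Step 3: comparison with $\gamma_m$.}
Suppose that $k$ vanishes at distance less than $\delta$ from $\pa X$. Then $|z_0|,|z_m|\ge\delta$ wherever $F_m\ne0$. In the coordinates $\zeta=(z_0,\dots,z_{m-1})$, the measure integrated in \eqref{eq:gamma} is at most $\delta^{2-2n}\|F_m\|_\infty\mathfrak m_0$ in absolute value. Hence $\gamma_m$ has a density, and
\[
|\gamma_m(\tau,x,x')|\le\delta^{2-2n}\|F_m\|_\infty\,V_0'(\ep).
\]
For general $k$, some leg has length at least $L/(m+1)$, so
\[
\prod_{j=0}^m|z_j|^{1-n}\le\Big(\frac{m+1}L\Big)^{n-1}\sum_{i=0}^m\ \prod_{j\ne i}|z_j|^{1-n}.
\]
In the $i$th term, take the legs other than $z_i$ as coordinates. Again $\gamma_m$ has a density, and
\[
|\gamma_m(\tau,x,x')|\le(m+1)^n\tau^{1-n}\|F_m\|_\infty\,V_{n-1}'(\ep).
\]
In both cases the density vanishes for $\tau<t_0$, because $L\ge t_0$. By \eqref{eq:ap}--\eqref{eq:Vprime}, with the corresponding $\Lambda$,
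\[
|\gamma_m(\tau,x,x')|\le C\,(m+n)^{n+1}\|k\|_\infty^m\,c_m\,\Lambda.
\]
For $m=1$ this is the first bound in \eqref{eq:bounds}. For $m\ge2$ we have $c_m\le C\omega\,(|\Sn|T)^{m-2}/(m-2)!$, and summation over $m$ gives the second.\qed

\end{document}
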